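# Universal codes for channels with memory with scaling exponent 3 + ε

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shuval and Tal constructed universal polar codes for families of hidden Markov input–output processes that mix and are "forgetful". Their codes of length $N$ have a fixed rate below the infimal information rate $I^*$, error probability $2^{-N^\beta}$ for $\beta<1/2$, and complexity $O(N\log N)$. Without assuming forgetfulness, we obtain rate $I^*-N^{-\rho}$, error probability $2^{-N^\beta}$ and complexity $N(\log N)^{o(1)}$ whenever $\beta+3\rho<1$. A gap $\delta$ is therefore reached at length $O(\delta^{-3-\varepsilon})$. To our knowledge this is new even for universal coding over memoryless symmetric channels. We also show that Shuval and Tal's own transform does not need forgetfulness, which answers their open question.

## 1. Results and prior work

### Setting

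Logarithms are base 2. Let $\mathcal M(s,\tau)$ be the class of stationary processes $(S_t,X_t,Y_t)_{t\in\mathbb Z}$ with the following properties.

- $X_t\in\mathbb F_2$, and $Y_t$ lies in a finite alphabet of any size.
- $S_t$ takes at most $s$ values and has law $\pi>0$.
- Given $S_{t-1}$, the triple $(S_t,X_t,Y_t)$ is independent of the past.
- $\Pr(S_\tau=\sigma'\mid S_0=\sigma)\le\frac32\pi(\sigma')$ for all $\sigma,\sigma'$.

A *family* is a nonempty set $\mathcal C\subseteq\mathcal M(s,\tau)$ whose members have the same input law $P_X$. A member $P$ acts as the channel $P(y_1^N\mid x_1^N)$. Write $H_X$ for the entropy rate of $X$ and $\mathcal H(X|Y)$ for the conditional entropy rate, and put
$$I^*=\inf_{P\in\mathcal C}\big(H_X-\mathcal H(X|Y)\big).$$
Every family allowed in [1, Theorem 1] is of this kind, because its state-mixing coefficients $\psi_M$ tend to 1 uniformly.

We count operations on real numbers, as is usual for polar decoders, and on $O(\log N)$-bit words.

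### New results

**Theorem 1.** Let $\mathcal C$ be a family with $I^*>0$, and let $\beta,\rho>0$ satisfy $\beta+3\rho<1$. The following hold for all sufficiently large $N$.

**(a)** There is a code of length $N$, using a shared random seed, such that:

1. its rate is at least $I^*-N^{-\rho}$;
2. for every $P\in\mathcal C$ and every message, a decoder that knows $P$ errs with probability at most $2^{-N^\beta}$;
3. encoding and decoding take $O(s^2N)+N(\log N)^{o(1)}$ operations.

**(b)** Suppose the members share an output alphabet $\mathcal Y$. With probability at least $1-2^{-N^\beta}$, the seed defines a deterministic code satisfying 1–3 for all $P\in\mathcal C$ at once, with the error averaged over messages. This code also has a decoder that **does not know $P$** and meets the same error bound. That decoder uses $N^{O(s^2|\mathcal Y|)}$ operations and a table of that size depending on $\mathcal C$.

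**(c)** Suppose the input is uniform and the channels are symmetric, meaning that $Y_t=(X_t+F_t,V_t)$ where $(S_t,F_t,V_t)\in\mathcal M(s,\tau)$ is independent of the input. Then an **explicit deterministic** code satisfies 1–3, with the error averaged over messages. No bound on the output alphabets is needed.

Part (c) covers the family of all binary memoryless symmetric (BMS) channels with finite output and capacity at least $I^*$.

**Theorem 2.** Fix $\eta>0$. For every large $n$, and all $L_0,M_0$ above thresholds depending only on $(\eta,n,s,\tau)$, the level-$n$ basic slow transform of [1] has the following property for every process in $\mathcal M(s,\tau)$, forgetful or not. If $\mathcal H(X|Y)\le\frac12$, every medial-plus index has conditional entropy below $\eta$. If $\mathcal H(X|Y)\ge\frac12$, every medial-minus index has conditional entropy above $1-\eta$.

### Best previous results

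A construction has *scaling exponent* $\mu$ if it reaches gap $\delta$ at length $O(\delta^{-\mu})$.

- **Universal, with memory.** Shuval and Tal [1] prove the result quoted in the abstract, with complexity $O(s^3N\log N)$. Their decoder knows $P$, their scheme uses shared randomness, and they give no polynomial bound on the length. Scrambled Reed–Muller codes achieve the symmetric information rate of finite-state channels under MAP decoding [7], without an efficient decoder. Concatenation [12] of universal inner codes [13] gives exponentially small error at fixed rate, but exhaustive inner decoding costs at least $2^{\Omega(1/\delta)}$.
- **Universal, memoryless.** The staircase codes of Hassani and Urbanke [2] have exponent $2\mu+1$, where $\mu$ is that of the component polar code. This is at least 5 for any kernel, and above 8 for Arıkan's [11]. Spatially coupled LDPC codes are universal [4], and exponent 3 has been predicted for them heuristically [5].
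- **One known channel with memory.** Guruswami, Nakkiran and Sudan [6] obtain an unspecified finite exponent for additive hidden Markov noise, with error $O(N^{-2})$.
- **One known memoryless channel.** Exponent $2+\varepsilon$ is achievable [8], as is the whole region $\beta+2\rho<1$ [9]. These codes are tailored to the channel.

The condition $\beta+2\rho\le1$ is necessary in general [9]. We do not determine whether efficient universal codes can reach it. Our results are asymptotic, and the thresholds on $N$ are very large.

### Method

Large random kernels [8, 9, 10] leave a short window of unpolarized outputs, whose position depends only on the total input entropy. We feed complete windows into each later kernel. Conservation of entropy then locates every later window without knowledge of the channel. Iterated parity checks, in the spirit of Elias [14], keep this accounting accurate.

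Such a network can be decoded as a pipeline, which extends the staircases of [2, 3]. We run it across well-separated rows of the process, as in [6]. About $1/\delta$ bits enter per round, and each stays about $1/\delta$ rounds. Starting and stopping thus cost about $\delta^{-2}$ bits, which gives the exponent 3.

## 2. Two facts about the processes

**Lemma 3.** If $t\ge k\tau$ and $k\ge1$, then
$$\left|\frac{\Pr(S_t=\sigma'\mid S_0=\sigma)}{\pi(\sigma')}-1\right|\le2^{1-k}.$$
Put $g=\tau\lceil\log N\rceil$. On at most $N$ intervals separated by gaps of length at least $g$, the law of $(X,Y)$ is at most 8 times the product of its marginals. For $r$ intervals with gaps at least $\tau$, the factor is at most $(3/2)^r$.

*Proof.* Let $\mathsf A$ be the transition matrix, and let $\Pi$ have all rows equal to $\pi$. The matrix $\Gamma=3\Pi-2\mathsf A^\tau$ is stochastic, $\Gamma\le3\Pi$ entrywise, and $\Gamma\Pi=\Pi\Gamma=\Pi$. Hence
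$$\mathsf A^t-\Pi=(-\tfrac12)^k(\mathsf A^{t-k\tau}\Gamma^k-\Pi),\qquad 0\le \mathsf A^{t-k\tau}\Gamma^k\le3\Pi.$$
This proves the first claim. For the others, bound the transition matrix across each gap by $(1+2/N)\Pi$ or by $\frac32\Pi$. ∎

The next lemma replaces forgetfulness. Write $Y$ for the entire output sequence, and define
$$\overline H_w=H(X_0\mid X_{-w}^{-1},Y_{-w}^{w}),\qquad \underline H_w=H(X_0\mid X_{<0},Y,S_w).$$

**Lemma 4.** With $\mathcal H=\mathcal H(X|Y)$,
$$\mathcal H-\frac{\log s}{w+1}\le\underline H_w\le\overline H_w\le\mathcal H+\frac{\log s}{w+1}.$$

*Proof.* The middle inequality holds because conditioning reduces entropy.

For the upper bound, the chain rule gives $(w+1)\overline H_w\le H(X_0^w\mid Y_0^w)$. By the Markov property,
$$H(X_0^w,Y_0^w)\le\log s+H(X_0^w,Y_0^w\mid S_{-1})\le\log s+H(X_0^w,Y_0^w\mid X_{<0},Y_{<0}).$$
The last entropy is $w+1$ times the entropy rate of $(X,Y)$. Also, $H(Y_0^w)$ is at least $w+1$ times the entropy rate of $Y$. Subtracting gives the bound.

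For the lower bound, note that further conditioning on $(S_t,X_t)_{t>w}$ does not change $\underline H_w$. Hence $\underline H_w$ is nondecreasing, and
$$(w+1)\underline H_w\ge\sum_{i=0}^w\underline H_i=H(X_0^w\mid X_{<0},Y,S_w)\ge(w+1)H(X_0\mid X_{<0},Y)-\log s.$$
Finally, $H(X_0\mid X_{<0},Y)=\lim_v\overline H_v\ge\mathcal H$, because $H(X_1^n\mid Y_1^n)\le n\overline H_v+2v$. ∎

## 3. A universally polarizing network

Sections 3 and 4 prove the following source-coding theorem.

**Theorem 5.** Let $\beta,\rho>0$ with $\beta+3\rho<1$, and let $N\ge N_0(s,\tau,\beta,\rho)$. For each $h\in[0,1]$ and $n\le N$, there is an explicit linear map $\Phi$ on $\mathbb F_2^n$, specified by at most $N^{1-\rho}$ random bits, with at most $hn+N^{1-\rho}$ output bits. For every process in $\mathcal M(s,\tau)$ with $\mathcal H(X|Y)\le h$, a decoder that knows the process recovers $X_1^n$ from $(\Phi,\Phi X_1^n,Y_1^n)$ except with probability $2^{-N^\beta}$. Encoding and decoding take $O(s^2n)+n(\log N)^{o(1)}$ operations.

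### 3.1 Parameters

Choose $\rho'>\rho$ and $\varepsilon\in(0,1)$ with $\beta+(3+3\varepsilon)\rho'<1$. Put $\gamma=\frac{2+\varepsilon}{1+\varepsilon}\in(\frac32,2)$, and set
$$D=\lceil\log\log N\rceil+2,\qquad m=\lceil\sqrt D\log^2D\rceil,\qquad B=\lceil\sqrt D/\log^3D\rceil,\qquad \ell=3D,$$
$$k=\lceil\rho'\log_BN\rceil,\qquad Q=\lceil N^\beta\rceil,\qquad d_r=\lceil8\gamma^r/\varepsilon\rceil,\qquad b_r=\ell B^{d_r},$$
$$\lambda_t=QB^{k+d_D-t},\qquad z_0=2^{-\log^3D},\qquad z_{r+1}=b_rz_r^2.$$
For large $N$ we have $mB=o(D)$, $m=B^{1+o(1)}$ and $\ell\le B^3$. Also $B^k=N^{\rho'+o(1)}$, and $B^{d_D}=N^{o(1)}$ because $\gamma<2$.

Since $\log b_r=O(\gamma^r\log D)$,
$$2^{-r}\log z_r=\log z_0+\sum_{i<r}2^{-i-1}\log b_i\le-\log^3D+O(\log D).$$
Therefore
$$b_r^2z_r\le1\ \text{ for all }r,\qquad z_D\le N^{-4}.\tag{1}$$

### 3.2 Three kernels

A *pair* $(X,V)$ is a bit with side information. With $p=\Pr(X=1\mid V)$, let
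$$Z=\mathbb E\,2\sqrt{p(1-p)},\qquad K=\mathbb E\,|1-2p|.$$
Write $H=H(X|V)$, and let $P_e$ be the optimal guessing error. We use the standard bounds
$$H\le Z,\qquad 1-H\le K,\qquad P_e\le Z\le2\sqrt{P_e}.$$

A *kernel* is an invertible binary matrix $G$. Applied to independent pairs $(X_i,V_i)_{i\le n}$, it produces $U=GX$. Its $i$th output pair is $U_i$ with side information $(G,V_1^n,U_1^{i-1})$. By the chain rule, a kernel conserves total conditional entropy.

**Lemma 6.** Suppose $n\le\ell$ independent pairs have total conditional entropy $A$, and $G$ is uniform in $GL_n(\mathbb F_2)$. For large $N$, output $i$ has $K\le z_0$ if $i\le A-2m/5$, and has $Z\le z_0$ if $i-1\ge A+2m/5$.

*Proof.* Put $\Delta=m/5$ and $\imath_j=-\log P(X_j|V_j)$. These variables are independent and nonnegative, and $\mathbb E2^{\imath_j}\le2$. Bernstein's inequality gives
$$\eta:=\Pr\Big(\Big|\sum_j\imath_j-A\Big|>\Delta\Big)\le2e^{-c\Delta^2/\ell}=2^{-\Omega(\log^4D)},$$
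with $c>0$ absolute. For $x\ne x'$, the vector $G(x+x')$ is uniform among nonzero vectors.

Suppose $i-1\ge A+2\Delta$. At most $2^{A+\Delta}$ vectors have posterior probability at least $2^{-A-\Delta}$. Each wrong one is consistent with $U_1^{i-1}$ with probability at most $2^{-(i-1)}$. Hence $P_e\le\eta+2^{-\Delta}$, and so $Z\le z_0$.

Suppose $i\le A-2\Delta$. Let $q(x)$ equal $P(x|V)$ when this is at most $2^{-A+\Delta}$, and 0 otherwise. Then
$$K\le\eta+\mathbb E\sum_{u\in\mathbb F_2^{i-1}}\Big|\sum_xq(x)\,\mathbf 1\{(Gx)_1^{i-1}=u\}\,(-1)^{(Gx)_i}\Big|.$$
By Cauchy–Schwarz, the square of the expectation is at most
$$2^{i-1}\,\mathbb E\sum_{x,x'}q(x)q(x')\,\mathbf 1\{(G(x+x'))_1^{i-1}=0\}\,(-1)^{(G(x+x'))_i}.$$
For $x\ne x'$, the signed indicator has mean $-1/(2^n-1)<0$ over $G$. The diagonal contributes at most $2^{i-1-A+\Delta}\le2^{-\Delta}$. Thus $K\le\eta+2^{-\Delta/2}\le z_0$. ∎

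We use two more kernels, of any size $b$.

- The *low cleaner* outputs $(x_1+\dots+x_b,\ x_1,\dots,x_{b-1})$. Its first output is called *exceptional*.
- The *high cleaner* outputs $(x_1+x_b,\dots,x_{b-1}+x_b,\ x_b)$. Its last output is called exceptional.

**Lemma 7.** If all inputs of a low cleaner have $Z\le z$, its non-exceptional outputs have $Z\le bz^2$. The same holds for a high cleaner with $K$ in place of $Z$. In both cases the successive posteriors can be computed in $O(b)$ operations in total.

*Proof.* For two independent pairs, direct calculation gives the usual polar relations:

- $X_1+X_2$ has $Z\le Z_1+Z_2$ and $K=K_1K_2$;
- $X_2$, given also $X_1+X_2$, has $Z=Z_1Z_2$ and $K\le K_1+K_2$.

In the low cleaner, $X_i$ is estimated given $X_i+(X_{i+1}+\dots+X_b)$, so $Z\le z\cdot bz$. In the high cleaner, $X_b$ given the first $i-1$ outputs has $K\le iz$, so $X_i+X_b$ has $K\le iz^2$.

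To compute the posteriors, store the laws of the suffix sums in the first case. In the second case, keep a running posterior of $X_b$. ∎

### 3.3 The network

The network depends on $h$ but not on the process. It is acyclic and has two sinks, SEND and GUESS.

A node of *level* $t$ processes $\lambda_t$ blocks per round, applying a kernel to each. It has one *port* for each output coordinate, and each port is wired to a node or a sink. If a port of level $t$ is wired to a node of level $t'\ge t$, every block of that node takes exactly $B^{t'-t}$ bits from the port. This rule determines the block sizes.

Every bit also has a *nominal value* in $[0,1]$. Source bits have nominal value $h$.

**Mixers.** For $0\le j<k$, the mixer $\mathsf M_j$ has level $j$ and uses uniformly random kernels. The mixer $\mathsf M_0$ takes source bits in blocks of size $mB$. For $j\ge k$, the symbol $\mathsf M_j$ means SEND.

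Let $\ell_j$ be the block size of $\mathsf M_j$, and let $a_j$ be the total nominal value of a block's inputs. Let $u_j$ be $\lfloor a_j-m/2\rfloor$, clipped to $[0,\ell_j-m]$. The ports are, in order:

- $u_j$ *high* ports, of nominal value 1;
- $m$ *middle* ports, of nominal value $(a_j-u_j)/m\in[0,1]$, wired to $\mathsf M_{j+1}$;
- the remaining *low* ports, of nominal value 0.

**Cleaners.** The low ports of $\mathsf M_j$ feed a chain of low cleaners $\mathsf L_{j,0},\dots,\mathsf L_{j,D-1}$. The cleaner $\mathsf L_{j,r}$ has level $j+d_r$. Its exceptional port goes to $\mathsf M_{j+d_r}$. Its other ports go to $\mathsf L_{j,r+1}$, where $\mathsf L_{j,D}$ means GUESS. All its ports have nominal value 0.

The high ports likewise feed a chain of high cleaners $\mathsf H_{j,r}$, whose ports have nominal value 1. Here $\mathsf H_{j,D}$ means SEND. A chain with no input is omitted.

This defines the network by induction on $j$. Every node conserves nominal value. For each $r$, at most two cleaners feed $\mathsf M_j$, so
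$$mB\le\ell_j\le mB+2\min(j,D)\le\ell.\tag{2}$$
Each stage of a chain of $\mathsf M_j$ carries at most $\ell\lambda_j$ bits per round. Hence its cleaner of index $r$ has size at most $b_r$.

Given a source pair $W$, associate a pair with each port recursively: apply the node's kernel to independent copies of its input pairs.

**Lemma 8.** Suppose $W$ has conditional entropy $h$. For $j<k$ and $0\le r\le D$, the ports of the low chain entering $\mathsf L_{j,r}$ have $Z\le z_r$, and those of the high chain entering $\mathsf H_{j,r}$ have $K\le z_r$. In particular, every port entering GUESS has $P_e\le N^{-4}$.

*Proof.* We use induction on $j$. Let $A_j$ be the true total conditional entropy of a block of $\mathsf M_j$. We first show that $|A_j-a_j|\le1$. This is clear for $j=0$.

For $j>0$, let $\mathcal V$ consist of $\mathsf M_0,\dots,\mathsf M_{j-1}$ and their cleaners of level at most $j$. Only source bits enter $\mathcal V$, and every node conserves both entropy and nominal value. So entropy minus nominal value sums to zero over the bits leaving $\mathcal V$ per round. These bits are of two kinds.

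- The inputs of $\mathsf M_j$ contribute $\lambda_j(A_j-a_j)$.
- For each $i<j$, there are the bits entering $\mathsf L_{i,r(i)}$ and $\mathsf H_{i,r(i)}$. Here $r(i)$ is the least $r<D$ with $d_r>j-i$, or $D$ if there is none. There are at most $2\ell\lambda_i$ such bits. By induction, each has entropy within $z_{r(i)}$ of its nominal value.

Consequently
$$|A_j-a_j|\le2\sum_{i<j}\ell B^{j-i}z_{r(i)}.$$
If $r=r(i)<D$, then (1) bounds the summand by $b_rz_r\le1/b_r\le B^{i-j}$. Otherwise the summand is at most $\ell B^kN^{-4}\le N^{-3}$. Hence $|A_j-a_j|\le1$.

If high ports exist, then $u_j\le a_j-m/2\le A_j-2m/5$. If low ports exist, then $u_j+m\ge a_j+m/2-1\ge A_j+2m/5$. Lemma 6 gives the claim for $r=0$, and Lemma 7 gives it for all larger $r$. ∎

## 4. The pipeline and the proof of Theorem 5

### 4.1 Latency

Give each sink latency 1. Give a node $v$ latency $T_v=\sum_iT_{v(i)}$, where $v(i)$ is the destination of its $i$th port. Write $T_j$ for the latency of $\mathsf M_j$, and put
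$$T=T_0,\qquad n_0=mB\lambda_0,\qquad R=n_0T.$$
Thus $n_0$ source bits enter per round.

**Lemma 9.** $R\le N^{1-\rho'}$ for large $N$.

*Proof.* Put $\chi_r=\ell b_0\cdots b_{r-1}$. Expanding along the chains gives, for $j<k$,
$$T_j\le mT_{j+1}+\sum_{r<D}\chi_rT_{j+d_r}+\chi_D.$$
Since $1/(\gamma-1)=1+\varepsilon$, we have $\sum_{i<r}d_i\le r+(1+\varepsilon)d_r$. Also $\varepsilon d_r\ge8+4r$ and $\ell\le B^3$. Hence
$$\chi_r\le B^{3+4r+(1+\varepsilon)d_r}\le B^{(1+2\varepsilon)d_r}.$$
With $\theta=B^{1+3\varepsilon}$, it follows that
$$\frac m\theta+\sum_{r\le D}\chi_r\theta^{-d_r}\le\frac m\theta+\sum_{r\ge0}B^{-8-4r}\le1.$$
Start from $T_j=1$ for $k\le j\le k+d_D$. Downward induction gives $T_j\le\theta^{k+d_D-j}$. Thus $T\le N^{(1+3\varepsilon)\rho'+o(1)}$, while $n_0=N^{\beta+\rho'+o(1)}$. The choice of $\rho'$ and $\varepsilon$ finishes the proof. ∎

### 4.2 The schedule

Consider an array of source bits with $R$ rows and columns $0,\dots,J-1$. Extend it by columns of known zeros in both directions. Split the rows into $T$ groups of size $n_0$. Column $c$ of group $e\in\{0,\dots,T-1\}$ is *emitted* to $\mathsf M_0$ in round $cT+e$.

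In every round $t\in\mathbb Z$, each node launches its blocks on the bits emitted to it in that round, allocated by a fixed rule as in Section 3.3. A block launched at $v$ in round $t$ emits its $i$th output in round
$$t+\sum_{i'<i}T_{v(i')}.$$
Every port therefore emits the prescribed number of bits in every round.

The random kernels repeat with period $T$ in the launch round and are otherwise independent. There are at most $R$ of them.

**Lemma 10.** The bits reaching the sinks in any one round are computed by vertex-disjoint trees of blocks. The leaves of these trees lie in distinct rows, and their random kernels are independent.

*Proof.* Call a bit emitted to $v$ in round $t$ *live* during $[t,t+T_v)$. The inputs of a block share one live interval, and the live intervals of its outputs partition that interval.

Fix a round. Join each live bit that enters a block to the unique live output of that block. Every live bit that does not enter a sink has exactly one outgoing edge, so this graph is a forest rooted at the sink bits. The children of a live output are all the inputs of its block. The leaves are the live source bits, and each row has exactly one.

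Finally, the blocks involved at $v$ were launched within $T_v\le T$ consecutive rounds, so their kernels are independent. ∎

### 4.3 Coding one array

The encoder outputs the following in each round $0\le t<(J+1)T$:

- the bits reaching SEND;
- a Reed–Solomon syndrome of the bits reaching GUESS, correcting $Q$ symbol errors.

For the syndrome, pack these at most $n_0$ bits into $n'=\Theta(n_0/\log N)$ elements of $\mathbb F_{2^{\lceil\log N\rceil}}$. It is $\mathbb F_2$-linear and has $O(Q\log N)$ bits. For power-of-two length and redundancy, syndrome computation and decoding take $O(n'\log n'+Q\log^2Q)=O(n_0)$ field operations [15]. Each field operation takes constant time with precomputed logarithm tables.

**Length.** The bits leaving the high chains for SEND have nominal value 1, so there are at most $hn_0$ of them per round. The other SEND bits are middle outputs of $\mathsf M_{k-1}$ or exceptional outputs of level at least $k$. They number at most $(mB+2kD)\lambda_k$. Since $Q\le\lambda_k\le n_0B^{-k}$, the total output length is at most
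$$(J+1)R\,\big(h+N^{-\rho'+o(1)}\big).\tag{3}$$

**Decoder.** The side information of a source bit is its row's observation together with the earlier bits of that row. Bits emitted before round 0 depend only on padding and are zero.

At the start of round $t$, the decoder knows every bit whose live interval has ended. It then takes three steps.

1. In topological order, it computes the posterior of every bit emitted in round $t$. For an output of a block, this uses the stored input posteriors and the block's earlier outputs, which are known. Lemma 10 supplies the independence of the inputs.
2. It reads the SEND bits, guesses the GUESS bits, and corrects the guesses with the syndrome.
3. In reverse topological order, it inverts every block whose last output has just become known.

If no round has more than $Q$ wrong guesses, this recovers the array.

**Cost.** A block of $\mathsf M_j$ is handled by enumeration in $2^{\ell_j}\ell^{O(1)}$ operations. By (2), the mixers cost
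$$\sum_j\lambda_0B^{-j}2^{mB+2j}\ell^{O(1)}=\lambda_0\,2^{o(D)}$$
per round. The cleaners cost $O(D\ell\lambda_0)$ per round. Apart from the source posteriors, the total is $(J+1)R(\log N)^{o(1)}$.

**Lemma 11.** Suppose the rows are independent. Suppose also that each source pair becomes one fixed pair $W$, of conditional entropy at most $h$, when part of its side information is discarded. Then decoding fails with probability at most $(J+1)TN^{-3Q}$.

*Proof.* By considering the first failure, it suffices to bound the number of wrong guesses when all earlier bits are supplied correctly.

In a computation tree, replace each leaf pair $(X,V)$ by its symmetrization $(\tilde X,(\tilde X+X,V))$, with $\tilde X$ uniform and independent. By linearity, this shifts every bit by a known amount and leaves the optimal error at the root unchanged.

Let $W'$ be the symmetrization of $W$, with its observation erased with the probability that makes its conditional entropy exactly $h$. Every symmetrized leaf can be degraded to $W'$ by processing its observation. This includes the padding, which becomes noiseless. Degrading cannot reduce the optimal error, so by Lemma 8 each guess is wrong with probability at most $N^{-4}$.

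By Lemma 10, the at most $N$ guesses of a round are independent. The probability that $Q$ of them are wrong is at most $(N\cdot N^{-4})^Q$. Sum over the rounds. ∎

### 4.4 Proof of Theorem 5

Put $J=\lfloor n/R\rfloor-g$. If $J<1$, send all $n<R(g+1)$ bits. Otherwise choose $R$ time intervals of length $J$, separated by gaps of length $g$, as the rows. Send the at most $R(g+1)$ other bits uncoded.

Column $c$ is at distance $w(c)=\min(c,J-1-c)$ from the ends of its row. Partition the columns into $O(\log N)$ intervals, at most two for each $a\ge0$. An interval of type $a$ has length at most $2^a$ and satisfies $w(c)+1\ge2^a$ throughout.

Code these intervals from left to right, using for type $a$ the network with parameter
$$h_a=\min(1,\ h+2^{-a}\log s).$$
On such an interval, let $W$ be the window pair that defines $\overline H_{2^a-1}$. By stationarity it is the same for all these columns. By Lemma 4 its conditional entropy is at most $h_a$. So Lemma 11 applies when the rows are independent.

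By (3) and Lemma 9, the total length is
$$hn+O(R\log N)+N^{1-\rho'+o(1)}\le hn+N^{1-\rho}.$$
The source posteriors cost $O(s^2)$ per bit by the forward–backward recursion within each row. The other operations total $n(\log N)^{o(1)}$.

Each kernel is drawn from a group of size at most $2^{\ell^2}\le N$. Select it from a table by reducing a uniform $\lceil3\log N\rceil$-bit integer modulo the group size. This uses $O(R\log^2N)\le N^{1-\rho}$ random bits in all, and raises probabilities by a factor of at most 2.

By Lemma 3, dependence between the rows costs a further factor of 8. There are at most $2N$ rounds in all. The error probability is therefore at most $32N\cdot N^{-3Q}\le2^{-N^\beta}$. ∎

## 5. Proof of Theorem 1(a)

Fix a reference member $P^0\in\mathcal C$, on which constants may depend. Put $h=H_X-I^*<H_X$. We use syndrome chaining [5, 16], with geometrically shrinking segments as in [17].

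### 5.1 Shaping the input

**Lemma 12.** If $\beta,\rho>0$, $\beta+3\rho<1$, $N$ is large and $n\le N$, then
$$\Pr\big(P_X(X_1^n)>2^{-nH_X+N^{1-\rho}}\big)\le2^{-N^\beta}.$$

*Proof.* Choose $\rho'>\rho$ with $\beta+3\rho'<1$. Take $r=\lfloor n/(J+g)\rfloor$ intervals of length $J=\lceil N^{\rho'}\rceil$, separated by gaps of length $g$. Then $rJ\ge n-o(N^{1-\rho})$.

Let $\zeta_i$ be minus the log-probability of the input on interval $i$. Its mean is at least $JH_X$. Also $0\le\zeta_i\le O(J)$, because the nonzero parameters of $P^0$ are bounded below. Lemma 3 gives $-\log P_X(X_1^n)\ge\sum_i\zeta_i-3$.

Hoeffding's inequality under the product law, followed by Lemma 3, bounds the probability in question by $8\exp(-\Omega(N^{1-2\rho-\rho'}))$. ∎

The next lemma is a finite-register form of the interval algorithm [18].

**Lemma 13.** Let $q$ be a law on $\mathbb F_2^n$, with $n\le N$, and let $E>0$. Using shared randomness, $\kappa$ uniform bits can be mapped to a word $X$ of law exactly $q$ and an integer $u<2N$. The bits can be recovered from $(X,u)$ except with probability
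$$\Pr\big(q(X)>2^{-\kappa-E}\big)+8\cdot2^{-E}.$$
Both directions take $O(n+\kappa)$ operations, plus the computation of the successive conditional probabilities of $q$.

*Proof.* Extend the input with random padding bits, and start with $(u,M)=(0,1)$. To produce $X_t$:

1. While $M<N$, replace $(u,M)$ by $(2u+\text{next bit},\,2M)$. This is a single word shift.
2. Set $M'=\lfloor q(0\mid X_1^{t-1})M+\omega_t\rfloor$, where $\omega_t$ is shared and uniform on $[0,1)$.
3. If $u<M'$, output 0 and replace $M$ by $M'$. Otherwise output 1 and replace $(u,M)$ by $(u-M',M-M')$.

Given the past outputs and the past $\omega$'s, $u$ is uniform on $\{0,\dots,M-1\}$. The rounding is unbiased, so $X\sim q$. From $X$ and the $\omega$'s one recomputes every $M$ and $M'$. Running backwards from the final $u$ then recovers every bit that was read.

Let $\hat p_t$ be the factor by which step 3 multiplies $M$, and let $p_t=q(X_t\mid X_1^{t-1})$. For a symbol of conditional probability $p$, the rounded probability has mean $p$ and variance at most $p/M$. Hence $\mathbb E[\hat p_t/p_t\mid\text{past}]\le1+2/N$. By Markov's inequality, $\prod_t\hat p_t\le2^Eq(X)$ except with probability $8\cdot2^{-E}$.

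If $\nu$ bits were read, the final $M$ equals $2^\nu\prod_t\hat p_t$ and is at least 1. Outside the two stated events, this gives $\nu\ge\kappa$. ∎

### 5.2 The code

Choose $\beta_1>\beta$ and $\rho_1>\rho$ with $\beta_1+3\rho_1<1$. Put $E=\lceil N^{1-\rho_1}\rceil$. We apply Theorem 5 and Lemma 12 with $(\beta_1,\rho_1)$.

We cut $[1,N]$ into *pieces* at fixed positions. The seed contains the states at the cuts, sampled from $P^0$. Given these states, the inputs on different pieces are independent under $P^0$. Call their conditional laws *bridge laws*.

The successive conditional probabilities of a bridge law cost $O(s^2)$ per symbol. By Lemma 3, on a piece of length at least $2\tau$ the bridge law satisfies $q\le CP_X$, where $C=2/(\min_\sigma\pi^0(\sigma))^2$.

**Segments.** Define
$$\kappa_1=\lceil NI^*-N^{1-\rho}\rceil+E,\qquad n_i=\Big\lceil\frac{\kappa_i+3E}{H_X}\Big\rceil,\qquad\kappa_{i+1}=\lceil hn_i\rceil+2E.$$
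Payload 1 is the message followed by $E$ spare bits. Segment $i$ is a piece of length $n_i$, produced as follows.

1. Add a fresh uniform mask from the seed to the $\kappa_i$-bit payload $i$.
2. Apply Lemma 13 with the bridge law, obtaining $(X^{(i)},u^{(i)})$. Transmit $X^{(i)}$.
3. Let payload $i+1$ be $(\Phi_iX^{(i)},u^{(i)})$, padded to $\kappa_{i+1}$ bits. Here $\Phi_i$ comes from Theorem 5 and is part of the seed.

We have $\kappa_{i+1}\le(h/H_X)\kappa_i+O(E)$. We stop after $O(\log N)$ segments, when the remaining payload has $\Theta(E)$ bits. Summing $I^*n_i\le\kappa_i-\kappa_{i+1}+O(E)$ gives
$$\sum_in_i\le N-N^{1-\rho}/I^*+O(E\log N).\tag{4}$$

**Tail.** Spielman [17] gives explicit binary codes of constant rate, with linear-time encoding and linear-time correction of a fixed fraction $\alpha>0$ of errors. Encode the last payload with such a code as $c_1,\dots,c_\Lambda$, where $\Lambda=\Theta(E)$.

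Fix $\xi>0$ with $(5e\xi/\alpha)^\alpha\le\frac12$. For a constant $n_*\ge2\tau$ and an output word $y$ of length $n_*$, take the $\lfloor2^{hn_*+n_*^{1-\rho_1}}\rfloor$ most likely inputs given $y$ under $P$. Let $\mathcal T(y)$ consist of those among them with $P_X(x)\le2^{-n_*H_X+n_*^{1-\rho_1}}$. Theorem 5 and Lemma 12, applied at length $n_*$, show that for one large $n_*$ and all $P\in\mathcal C$,
$$\Pr\big(X_1^{n_*}\notin\mathcal T(Y_1^{n_*})\big)\le\xi,\qquad C\,P_X(\mathcal T(y))\le C2^{-n_*I^*+2n_*^{1-\rho_1}}\le\xi.\tag{5}$$

Use $\Lambda$ pieces of length $n_*$ as *slots*, separated by filler pieces of the same length. For slot $j$, the seed contains two independent bridge samples $x_j^0,x_j^1$, and the encoder sends $x_j^{c_j}$. By (4), the slots fit. Fill all remaining pieces with bridge samples from the seed.

### 5.3 Decoding and error probability

Condition on the cut states and the maps $\Phi_i$. Because the masks and samples are fresh, each piece has its bridge law regardless of the earlier pieces. So for every message, the codeword has law exactly $P_X$ and is independent of the $\Phi_i$. The input and output therefore have joint law $P$.

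Let $X_{[j]},Y_{[j]}$ be the input and output of slot $j$. The decoder declares $c_j=0$ exactly when $x_j^0\in\mathcal T(Y_{[j]})$. It can be wrong only if the transmitted word is outside this set or the unused word is inside it.

Given the cut states, the input and the output, the unused words are independent bridge samples. By (5) and Lemma 3, all slots in a given set $\mathcal J$ are wrong with probability at most
$$\mathbb E\prod_{j\in\mathcal J}\big(\mathbf 1\{X_{[j]}\notin\mathcal T(Y_{[j]})\}+\xi\big)\le\prod_{j\in\mathcal J}\tfrac32p_j,\qquad p_j=2\xi.$$
Put $t=\lceil\alpha\Lambda\rceil$. Since $\sum_jp_j\le3\xi\Lambda$,
$$\Pr(\text{at least }t\text{ wrong slots})\le\frac{(5\xi\Lambda)^t}{t!}\le(5e\xi/\alpha)^t\le2^{-\Lambda}.\tag{6}$$
Outside this event, the decoder recovers the last payload.

It then works backwards. From payload $i+1$ it recovers $X^{(i)}$ by Theorem 5, and then payload $i$ by Lemma 13. For the latter step, Lemma 12 shows that, except with probability $2^{-N^{\beta_1}}$,
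$$q(X^{(i)})\le C2^{-n_iH_X+E}\le2^{-\kappa_i-E}.$$

Since $E\ge N^{\beta_1}$, the total error probability is $O(\log N)\,2^{-N^{\beta_1}}\le2^{-N^\beta}$. The rate is at least $I^*-N^{-\rho}$. The segments cost $O(s^2N)+N(\log N)^{o(1)}$ operations, and the tail costs $O(E)$. ∎

## 6. Proof of Theorem 1(b) and (c)

### Part (b)

A member of $\mathcal C$ is described by at most $s+2s^2|\mathcal Y|$ initial and transition probabilities. Put two members in the same *cell* if they have the same number of states and each pair of corresponding parameters satisfies one of two conditions:

- both are below $2^{-N^2}$;
- both are at least $2^{-N^2}$ and lie between the same consecutive powers of $1+1/N$.

There are $N^{O(s^2|\mathcal Y|)}$ cells. Choose a representative $P'\in\mathcal C$ in each nonempty cell, and decode $P$ with the decoder of its representative.

A path of states, inputs and outputs that uses no tiny parameter has $P$-probability at most $(1+1/N)^{N+1}\le4$ times its $P'$-probability. The other paths have total probability $O(N)2^{-N^2}$. Both models have input law $P_X$, and $P_X(x)\ge2^{-O(N)}$ on its support. Hence, for every codeword $x$ and every set $\mathcal E$ of outputs,
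$$P(\mathcal E\mid x)\le4P'(\mathcal E\mid x)+2^{-N^2+O(N)}.\tag{7}$$

For decoding without knowledge of $P$, fill the spare bits of payload 1 with $f(w)$. Here $w$ is the message and $f$ is a pairwise independent hash from the seed, with range size at least $2^{N^{\beta_1}}$. A random affine Toeplitz map over the field of Section 4.3 will do, and it costs $O(N)$ operations by fast convolution [15].

The blind decoder runs the decoders of all representatives and returns the first candidate that passes the hash check. The masked first payload is uniform and independent of $f$. So the additive error $(e,e')$ in any candidate is independent of $f$. If $e\ne0$, the check $f(w+e)=f(w)+e'$ passes with probability at most $2^{-N^{\beta_1}}$.

On each representative, both decoders therefore have error at most $N^{O(1)}2^{-N^{\beta_1}}$, averaged over seeds and messages. Apply Markov's inequality and a union bound over the representatives. With probability at least $1-2^{-N^\beta}$, the seed makes all these message-averaged errors at most $2^{-N^\beta}/8$. Now (7) gives the claim for every $P\in\mathcal C$. ∎

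### Part (c)

Here $h=1-I^*$. Apply Theorem 5 to the noise process $(F,V)$, and use no masks or shaping. Segment $i$ is payload $i$ itself. Payload $i+1$ is its image under $\Phi_i$, padded to $\lceil h\kappa_i\rceil+E$ bits. The bound (4) still holds.

Let $F^{(i)}$ be the noise on segment $i$. Given payload $i+1$, the decoder obtains $\Phi_iF^{(i)}$ by linearity. It recovers $F^{(i)}$, and hence payload $i$.

Take the $O(E\log N)$ bits specifying the $\Phi_i$ from the message, in the spirit of Ahlswede [19], and send them in the tail with the last payload. For a uniform message they are uniform and independent of the noise. By (4), this longer tail still fits.

It remains to make the tail deterministic. Slot $j$ carries $c_jy_j$, where $y_j$ runs cyclically through $\mathbb F_2^{n_*}$, and all fillers are zero. Let $\mathcal T(v)$ consist of the $\lfloor2^{hn_*+n_*^{1-\rho_1}}\rfloor$ most likely noise words given $v$. Declare $c_j=0$ exactly when the received bits lie in $\mathcal T(V_{[j]})$.

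An error requires $F_{[j]}\notin\mathcal T(V_{[j]})$ or $F_{[j]}+y_j\in\mathcal T(V_{[j]})$. Let $p_j$ be the probability of this event. For large $n_*$, its average over a cycle is at most $\xi+2^{-n_*I^*+n_*^{1-\rho_1}}\le2\xi$. Hence $\sum_jp_j\le3\xi\Lambda$ for large $N$, and Lemma 3 gives (6) again. The rate, error and cost bounds follow as in Section 5.3. ∎

## 7. Proof of Theorem 2

We use the notation of [1, Sections IV–V]. Let $i$ be a medial index with base-vector $\mathbf b=(b_1,\dots,b_{2^n})$, and put
$$\Omega=\big(X_{\mathbf b-L_0}^{\mathbf b-1},\,Y_{\mathbf b-L_0}^{\mathbf b+L_0}\big).$$
The following facts are proved there without forgetfulness.

1. The transformed bit $F_i$ is a function of $X_{\mathbf b}$. Its observation $G_i$ is equivalent to $(\hat G_i,\check G_i)$. The truncated observation $\hat G_i$ is a function of $(X_{\mathbf b},\Omega)$ and determines $\Omega$. The remainder $\check G_i$ consists of the other outputs and, in each base block $j$, the inputs before $b_j-L_0$.
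2. For fixed $n$, the entropy $H(F_i\mid\hat G_i)$ approaches its value for independent base blocks as $M_0\to\infty$, uniformly in $L_0$. This uses only mixing, which Lemma 3 provides uniformly.
3. Let the base blocks be independent, let $n\ge n_{\rm th}(\xi)$, and let $0\le\zeta\le1$. If $\overline H_{L_0}\le(1+\zeta)/2$, that entropy is below $\xi+\zeta$ at medial-plus indices. If $\overline H_{L_0}\ge(1-\zeta)/2$, it is above $1-\xi-\zeta$ at medial-minus indices.

Lemma 4 gives $|\overline H_{L_0}-\mathcal H(X|Y)|\le\log s/(L_0+1)$. So it remains to bound the effect of truncating the observation. By fact 1,
$$0\le H(F_i\mid\hat G_i)-H(F_i\mid G_i)\le I(X_{\mathbf b};\check G_i\mid\Omega)=H(X_{\mathbf b}\mid\Omega)-H(X_{\mathbf b}\mid\Omega,\check G_i).$$
The first entropy on the right is at most $2^n\overline H_{L_0}$.

Expand the second by the chain rule in time order. The term for $X_{b_j}$ is conditioned only on outputs and on inputs at times before $b_j$ or after $b_j+L_0$. Conditioning also on $S_{b_j+L_0}$ shows that this term is at least $\underline H_{L_0}$. By Lemma 4,
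$$0\le H(F_i\mid\hat G_i)-H(F_i\mid G_i)\le\frac{2^{n+1}\log s}{L_0+1}.$$

We may assume $\eta<1$. Take $\xi=\zeta=\eta/4$ and $n\ge n_{\rm th}(\xi)$. Take $L_0$ large enough that the last bound is at most $\eta/4$, which also gives $|\overline H_{L_0}-\mathcal H(X|Y)|\le\zeta/2$. Take $M_0$ large enough that the error in fact 2 is at most $\eta/4$. Fact 3 then gives the theorem. ∎
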